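# Tight competitive ratios for online multistage subset maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bampis, Escoffier, Schewior and Teiller showed that the best deterministic competitive ratio for online multistage subset maximization, with changing feasible sets and Hamming bonus, lies between 1+√2 and 3+o(1). We prove that it is exactly 1+√2. We also prove that the best randomized ratio is exactly 3/2 for every horizon. For static feasible sets, we reduce the deterministic problem exactly to a one-element game and place its long-horizon ratio in [1.6568, 1.657], improving on [1.5, 2]. For changing feasible sets, we narrow the long-horizon range from [1.696, 3] to [1.839, 2.084].

## 1. Model and results

We use the model of [1], which builds on the multistage framework of [2, 3]. A ground set N of size n and a horizon T ≥ 2 are known in advance. At time t the algorithm learns a family F_t ⊆ 2^N containing ∅ and a profit function p_t : F_t → ℝ≥0. It must then choose S_t ∈ F_t. Its value is

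$$\mathrm{ALG}=\sum_{t=1}^T p_t(S_t)+\sum_{t=2}^T b(S_{t-1},S_t).$$

Except in Theorem 5, b is the *Hamming bonus* b(X,Y) = n − d(X,Y), where d(X,Y) = |X△Y|. Under *general evolution* (GE) the families are arbitrary. In the *static* model (ST) they are all equal. As in [1], running time is unrestricted.

Let O_1,…,O_T be an optimal offline sequence, with value OPT. An algorithm is c-competitive if OPT ≤ c·ALG on every instance. For randomized algorithms we use E[ALG] and an oblivious adversary. Write c_T(GE) and c_T(ST) for the infimum of the deterministic ratios achievable with horizon T for all n.

### Previous results

The best bounds I know of are those of [1]. That paper leaves open both the exact ratio under general evolution and the ratios as T → ∞. In the table, "restricted" means submodular profits and families closed under taking subsets.

| Setting | Known from [1] | This paper |
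|---|---|---|
| GE, deterministic | ≥ 1+√2 for T = 2; ≤ 3 + 1/(T−1) | **1+√2** (worst case over T) |
| GE, deterministic, restricted | ≥ 1+√2 for T = 2; ≤ 21/8 + o(1) | **1+√2** (worst case over T) |
| GE, randomized | ≤ 3 + o(1); ≤ 2 + o(1) if restricted | **3/2** for every T |
| ST, randomized | ≤ 2 | **3/2** for every T |
| ST, deterministic, T → ∞ | [1.5, 2] | **[1.6568, 1.657]** |
| GE, deterministic, T → ∞ | [1.696, 3] | **[1.839, 2.084]** |
| ST, intersection bonus | ≥ 2 − 1/T; ≤ 2 + O(1/T) | **2** (worst case over T) |

### New results

**Theorem 1.** For every T ≥ 2, there is a deterministic (1+√2)-competitive algorithm under general evolution. Hence sup_T c_T(GE) = 1+√2.

**Theorem 2.** For every T ≥ 2, the optimal randomized ratio is exactly 3/2, in both GE and ST.

**Theorem 3.**

(a) For every T ≥ 2, c_T(ST) equals the optimal ratio for the special case N = {1}, F = {∅,{1}}, with arbitrary nonnegative profits on both sets.

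(b) 1.6568 − O(1/T) ≤ c_T(ST) ≤ 1.657 + O(1/T).

**Theorem 4.** Let τ = 1.8392… be the real root of τ³ = τ² + τ + 1. Then

τ − O(1/T) ≤ c_T(GE) ≤ 2.084 + O(1/T).

**Theorem 5.** In the static model with the intersection bonus b(X,Y) = |X∩Y|, the algorithm MP-Algo of [1] is 2-competitive for every T ≥ 2.

Theorems 1 and 5 make every entry of the main table of [1] exact. Theorems 3 and 4 show that none of the four long-horizon Hamming bounds in [1] is tight. They also show that general evolution is strictly harder than the static model for long horizons.

### Notation

Given the algorithm's previous choice, define

g_1(X) = p_1(X), and g_t(X) = p_t(X) + b(S_{t−1},X) for t ≥ 2.

Let a_t = g_t(S_t) be the algorithm's gain at time t, and let a*_t be the corresponding gain of the optimal sequence. Put d_t = d(S_t,O_t) and d_0 = 0. For the Hamming bonus, the triangle inequality gives

$$g_t(O_t)\ge a_t^*-d_{t-1}. \tag{1}$$

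Always choosing ∅ shows that OPT ≥ n(T−1). So for a constant K, a guarantee OPT ≤ c·ALG + Kn gives ratio at most c + O(1/T). Likewise, an adversary forcing OPT ≥ c·ALG − Kn gives ratio at least c − O(1/T).

## 2. Proof of Theorem 1

The algorithm is greedy with a penalty on size. Greedy with a size *reward* is used in [1] for the intersection bonus.

**Algorithm.** Let λ = √2 − 1. Put λ_t = λ for t < T and λ_T = 0. At time t, choose S_t ∈ F_t maximizing g_t(X) − λ_t|X|.

Comparing S_t with O_t and using (1), we get

a_t ≥ a*_t − d_{t−1} + λ_t(|S_t| − |O_t|).

Summing over t,

$$\mathrm{ALG}\ge \mathrm{OPT}+\sum_{t<T}\bigl(\lambda|S_t|-\lambda|O_t|-d_t\bigr). \tag{2}$$

Comparing S_t with ∅ gives a_t ≥ g_t(∅) + λ_t|S_t|. Here g_1(∅) ≥ 0, and g_t(∅) ≥ n − |S_{t−1}| for t ≥ 2. Summing over t,

$$\mathrm{ALG}\ge \sum_{t<T}\bigl(n-|S_t|+\lambda|S_t|\bigr). \tag{3}$$

Add √2 times (3) to (2). Since (1+√2)λ = 1, the coefficient of |S_t| becomes 1 − √2 = −λ. Thus

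$$(1+\sqrt2)\,\mathrm{ALG}-\mathrm{OPT}\ \ge\ \sum_{t<T}\bigl(\sqrt2\,n-d_t-\lambda|S_t|-\lambda|O_t|\bigr).$$

Consider the contribution of one element to d_t + λ|S_t| + λ|O_t|. It is 0 if the element is in neither set, 1 + λ = √2 if it is in exactly one, and 2λ < √2 if it is in both. So every summand is nonnegative, which proves the upper bound.

For completeness, here is the matching lower bound from [1]. Take n = 1, T = 2, p_t(∅) = 0 and p_1({1}) = λ.

- If the algorithm takes the element, make it infeasible at time 2. Then ALG = λ and OPT = 1.
- Otherwise give it profit 1 at time 2. Then ALG = 1 and OPT = 2 + λ.

Both ratios equal 1+√2. These instances belong to the restricted class. ∎

## 3. Proof of Theorem 2

### Upper bound

**Lemma 6.** For every nonempty F ⊆ 2^N and every g : F → ℝ, there is a distribution μ on F such that, for all O ∈ F,

$$\mathbb E_{X\sim\mu}\,g(X)\ \ge\ g(O)+\mathbb E_{X\sim\mu}\,d(X,O)-n/2.$$

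*Proof.* By compactness, we can choose μ to maximize E g(X) + ½ E d(X,X′), where X and X′ are independent samples from μ. The derivative of this objective in the direction from μ towards the point mass at O is nonpositive:

g(O) − E g(X) + E d(X,O) − E d(X,X′) ≤ 0.

Let x_i = Pr[i ∈ X]. As in the proof of Plotkin's bound for codes, E d(X,X′) = Σ_i 2x_i(1−x_i) ≤ n/2. ∎

Define an algorithm R as follows. At each time t < T, it samples S_t from the distribution that Lemma 6 gives for F_t and g_t. At time T it maximizes g_T.

The optimal sequence does not depend on the random choices. Apply Lemma 6 conditionally on the past, and then (1), to obtain

E a_t ≥ a*_t + E d_t − E d_{t−1} − n/2 for t < T.

At the last step, E a_T ≥ a*_T − E d_{T−1}. The distances telescope, so the expected value of R is at least OPT − n(T−1)/2.

The final algorithm tosses one coin at the start. With probability 2/3 it runs R, and with probability 1/3 it always chooses ∅. Then

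$$\mathbb E[\mathrm{ALG}]\ge\tfrac23\Bigl(\mathrm{OPT}-\tfrac{n(T-1)}2\Bigr)+\tfrac13\,n(T-1)=\tfrac23\,\mathrm{OPT}.$$

This holds under general evolution, and hence also in the static model.

### Lower bound

We construct static instances. Fix j ≥ 1, put h = j(T−1), and let N be the vector space GF(2)^h. The feasible sets are the Hadamard codewords

H_u = {x ∈ N : ⟨u,x⟩ = 1}, for u ∈ GF(2)^h.

They include H_0 = ∅, and any two distinct ones are at distance n/2.

Choose u* uniformly at random. Let p_1 = 0. For t ≥ 2, let p_t(H_u) = n/2 if u agrees with u* in the first j(t−1) coordinates, and p_t(H_u) = 0 otherwise. Holding H_{u*} throughout gives OPT ≥ 3n(T−1)/2.

Consider a deterministic algorithm at a time t ≥ 2. If it changes its set, it gains at most n/2 + n/2 = n. If it keeps its set, it gains n + p_t(S_{t−1}). The set S_{t−1} depends only on the first j(t−2) coordinates of u*, so p_t(S_{t−1}) > 0 with probability at most 2^{−j}. Hence

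E[ALG] ≤ n(T−1)(1 + 2^{−j−1}).

By averaging (Yao's principle), every randomized algorithm satisfies this inequality for some fixed u*. Letting j → ∞ gives the lower bound 3/2. ∎

## 4. Reduction to one element

The long-horizon algorithms follow a common scheme.

**Pricing scheme.** Before step t, each element i posts two real numbers ρ_{t,i}(0) and ρ_{t,i}(1). For a set X with indicator bits X(i), let ρ_t(X) = Σ_i ρ_{t,i}(X(i)). The algorithm chooses S_t ∈ F_t maximizing p_t(X) − ρ_t(X).

In the analysis, the prices act as profits in a one-element instance. For a bit sequence o = (o_1,…,o_T), define its *virtual value* for element i by

$$v_i(o)=\sum_{t=1}^T\rho_{t,i}(o_t)+\sum_{t=2}^T\bigl(1-|o_t-o_{t-1}|\bigr).$$

Let s^i = (S_1(i),…,S_T(i)).

**Lemma 7.** Let c ≥ 1. Suppose that at every step some feasible set X has ρ_t(X) = 0. Suppose also that v_i(o) ≤ c·v_i(s^i) + K for all elements i and all bit sequences o. Then OPT ≤ c·ALG + Kn.

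*Proof.* Let e_t = p_t(S_t) − ρ_t(S_t). The first assumption gives e_t ≥ 0. The choice of S_t gives p_t(O_t) ≤ e_t + ρ_t(O_t). The Hamming bonus is a sum over elements, so

ALG = Σ_t e_t + Σ_i v_i(s^i),

OPT ≤ Σ_t e_t + Σ_i max_o v_i(o).

The claim follows from the second assumption and Σ e_t ≤ c Σ e_t. ∎

### Proof of Theorem 3(a)

The one-element problem is a special case of ST, which gives one inequality. For the other, let A be a c-competitive algorithm for the one-element problem with horizon T. We view its choices as bits and put s_0 = 0.

We may assume that A repeats its previous bit whenever both profits are zero. At time 1 this is arranged by exchanging the names of the two bits if necessary. For later times, simulate A and copy its choice except at such steps. This preserves the profit and does not increase the number of switches.

Fix ε > 0 and give each element a private copy of A. Suppose that, before step t, the element and its copy both have bit s. Let J_j be the input with profit 0 on s and profit jε on 1−s.

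The copy would keep its bit on J_0. It would switch on some J_j, since otherwise J_j for large j, followed by zero profits, would contradict competitiveness. Take the least such j ≥ 1, and post

ρ_{t,i}(s) = 0, ρ_{t,i}(1−s) = jε.

After the pricing scheme chooses S_t, feed the copy J_j if the element switched, and J_{j−1} otherwise. The copy and the element then have the same bit again.

The copy earns exactly v_i(s^i). Any sequence o earns at least v_i(o) − Tε on the copy's input. Therefore v_i(o) ≤ c·v_i(s^i) + Tε.

With S_0 = ∅, the set S_{t−1} is feasible at time t and has price zero. Lemma 7 now gives

OPT ≤ c·ALG + nTε ≤ c·ALG + 2ε·OPT.

Letting ε → 0 proves c_T(ST) ≤ c. ∎

### A convention for Sections 5 and 6

We now consider a single element and drop the index i. Give every bit sequence a dummy initial bit o_0 = 0, and put

$$V_t(o)=\sum_{u=1}^t\bigl(\rho_u(o_u)+1-|o_u-o_{u-1}|\bigr).$$

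Then v(o) ≤ V_T(o) ≤ v(o) + 1. So if V_T(o) ≤ c·V_T(s) for all o, the second assumption of Lemma 7 holds with K = c.

## 5. Proof of Theorem 3(b)

Both bounds use one-element inputs of the form

ρ_t(s_{t−1}) = 0, ρ_t(1−s_{t−1}) = π_t ≥ 0.

For the upper bound, π_t is a price chosen by our algorithm. For the lower bound, it is a profit chosen by the adversary.

### The potential

We use the work function, a standard tool for task systems [4]:

W_t(y) = max_o (V_t(o) − |o_t − y|), for y ∈ {0,1}.

It satisfies W_t(y) = max_{y′} (W_{t−1}(y′) + 1 + ρ_t(y′) − |y′ − y|). Put

w_t = W_t(s_t), r_t = 1 + W_t(1−s_t) − W_t(s_t) ∈ [0,2].

Then w_0 = r_0 = 0 and max_o V_t(o) = w_t + (r_t − 1)⁺.

Consider one step from the values (w,r), with π = π_t, and let z = r + π. The recurrence gives

W_t(s_{t−1}) = w + 1 + (z−2)⁺, W_t(1−s_{t−1}) = w + z.

There are two outcomes.

- If the bit stays, V(s) increases by 1, and (w,r) becomes (w + 1 + (z−2)⁺, min(z,2)).
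- If the bit flips, V(s) increases by π, and (w,r) becomes (w + z, (2−z)⁺).

Call U : ℝ → ℝ *admissible* if U(r) = 0 for r ≤ 0 and U(r) = U(2) + r − 2 for r ≥ 2. For an admissible U and c = 1 + k, define

Φ_t = w_t + U(r_t) − c·V_t(s).

Then Φ_0 = 0. In the two outcomes above, Φ increases by P − U(r) and Q − U(r) respectively, where

$$P=U(r+\pi)-k,\qquad Q=U(2-r-\pi)+r-k\pi. \tag{4}$$

### Upper bound

Let k = 0.657. Let U be the admissible function that linearly interpolates the first two columns of the table below. Its successive slopes are

0, 0.577…, 0.701…, 0.741…, 1,

so U is convex. Define the price π(r) on [0,2] by linearly interpolating the third column. The last two columns evaluate (4), rounded up.

| r | U(r) | π(r) | P | Q |
|---|---|---|---|---|
| 0 | 0 | 1 | −0.000003 | −0.000003 |
| 0.44 | 0.254 | 0.9025 | 0.253990 | 0.253729 |
| 0.75 | 0.4716 | 0.8102 | 0.471560 | 0.471584 |
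| 1.343 | 0.91136 | 0.657 | 0.911360 | 0.911351 |
| 2 | 1.56836 | 0.657 | 1.568360 | 1.568351 |

In every row, P ≤ U(r) and Q ≤ U(r). Between consecutive rows, U and π are affine in r, so P and Q are convex in r. Both inequalities therefore hold on all of [0,2].

Let each element post π_t = π(r_{t−1}). Whatever its bits are, Φ never increases. Since U(r) ≥ max(0, r − 0.43164) ≥ (r−1)⁺, we get

max_o V_T(o) ≤ w_T + U(r_T) ≤ 1.657·V_T(s).

The set S_{t−1} is feasible at time t and has price zero. Lemma 7 gives OPT ≤ 1.657(ALG + n).

### Lower bound

Let k = 0.6568, c = 1 + k, α = 0.574 and β = c/(c+α) = 0.7426…. Define

ℓ_1(r) = αr, ℓ_2(r) = k + β(r−1), ℓ_3(r) = r − k²,

and U = max(0, ℓ_1, ℓ_2, ℓ_3). All three lines are nonpositive for r ≤ 0, and U = ℓ_3 for r ≥ 2. So U is admissible.

At each r ∈ [0,2], one of the three lines attains U(r). In each case we give a value z = r + π for which P, Q ≥ U(r). Note that Q = U(2−z) + cr − kz.

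**Case U(r) = ℓ_1(r).** Take z = 1 + αr/β. Then P ≥ ℓ_2(z) − k = αr. Also

Q − αr ≥ ℓ_2(2−z) + cr − kz − αr = r(c − 2α − kα/β) ≥ 0,

because c − 2α = 0.5088 and kα/β < 0.5077.

**Case U(r) = ℓ_2(r).** Take z = c² − 1 + β(r−1). Then P ≥ ℓ_3(z) − k = ℓ_2(r). Using β(c+α) = c,

Q − ℓ_2(r) ≥ ℓ_1(2−z) + cr − kz − ℓ_2(r) = 1 + 2α − (α+k)(c²−1).

The last expression equals 2.148 − 2.14772…, which is positive.

**Case U(r) = ℓ_3(r).** Take z = r + k. Then P ≥ ℓ_3(z) − k = ℓ_3(r), and Q ≥ r − k² = ℓ_3(r).

In each case π = z − r is nonincreasing in r and exceeds 0.48 at r = 2. So π is a legal profit.

An adversary using these profits with n = 1 ensures Φ_T ≥ 0 against every deterministic algorithm. Since U(r_T) ≤ 2,

OPT ≥ w_T − 1 ≥ c·V_T(s) − 3 ≥ 1.6568·ALG − 3. ∎

**Remark.** This adversary sometimes gives ∅ a positive profit, which the model allows. That can be avoided with the family F = {∅, {1}, N∖{1}} from [1]. Let the two nonempty sets represent the two bits, multiply the profits by n, and give ∅ profit zero. Playing {1} in place of ∅ costs an algorithm at most 1 per step. Letting n → ∞ gives the same lower bound for additive profits.

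## 6. Proof of Theorem 4

### Upper bound

Let c = 2.084. We use the pricing scheme with ρ_t(0) = 0, so the feasible set ∅ always has price zero.

Each element runs the five-state automaton below, starting in state A. A state q specifies the element's current bit σ, its next price π = ρ_t(1), and a pair ψ_q = (ψ_q(0), ψ_q(1)) used only in the analysis.

If the element's next bit is x, then V(s) increases by G = 1 − |x−σ| + πx. Define

η(y) = ψ_q(y) + cG − 1 − πy, for y ∈ {0,1}.

The last two columns list the pair (η(0), η(1)) exactly, followed by the next state.

| q | σ | π | ψ_q | x = 0 | x = 1 |
|---|---|---|---|---|---|
| A | 0 | 1.175 | (0, 1) | (1.084, 0.909) → B | (1.4487, 1.2737) → D |
| B | 0 | 1.084 | (0.825, 0.909) | (1.909, 0.909) → B | (2.084056, 1.084056) → C |
| C | 1 | −0.825 | (2.084, 1.084) | (1.084, 0.909) → B | (1.4487, 1.2737) → D |
| D | 1 | −0.727 | (1.448, 1.273) | (0.448, 1) → A | (1.016932, 1.568932) → E |
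| E | 1 | −0.5 | (1, 1.5) | (0, 1) → A | (1.042, 2.042) → E |

The table has three properties:

1. Every entry of every ψ_q is nonnegative.
2. |ψ_q(0) − ψ_q(1)| ≤ 1 for every q.
3. In every transition q → q′, we have η ≥ ψ_{q′} in both coordinates.

Let q_t be the state after step t. We claim that every bit sequence o satisfies

c·V_t(s) − V_t(o) ≥ ψ_{q_t}(o_t).

Both sides are zero at t = 0. For the induction step, write q = q_{t−1} and y = o_t. Using property 2 and then property 3,

$$\begin{aligned}
cV_t(s)-V_t(o)&\ge\psi_q(o_{t-1})+|y-o_{t-1}|+cG-1-\pi y\\
&\ge\eta(y)\ \ge\ \psi_{q_t}(y).
\end{aligned}$$

By property 1, V_T(o) ≤ c·V_T(s). Lemma 7 gives OPT ≤ 2.084(ALG + n).

### Lower bound

Put x = (1 + τ^{−2})/2 and δ = 2x(1−x). The equation for τ implies τ⁴ + 1 = 2τ³ and τ² = τ + 1 + 1/τ. Hence

$$1-\delta=\tfrac12(1+\tau^{-4})=1/\tau,\qquad \tau(\tau+1-2x)=\tau+1. \tag{5}$$

For large n, there are distinct nonempty sets A_1,…,A_{T+1} ⊆ N such that every |A_j|/n is within 1/T of x, and every d(A_i,A_j)/n with i ≠ j is within 1/T of δ. To obtain them, put each element in each set independently with probability x, and apply the law of large numbers.

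Let S_0 = ∅. At time t, the feasible sets are ∅ and those A_j that the algorithm has not yet chosen. The empty set has profit zero. Each feasible A_j has profit (τ−1)n if S_{t−1} = ∅, and profit zero otherwise.

Some A_j is never chosen, and the offline solution holds it throughout. The gains per step, divided by n, are as follows.

| Algorithm's move | Algorithm | Offline |
|---|---|---|
| ∅ → ∅ | 1 | τ |
| ∅ → A_i | τ − x | τ |
| A_i → ∅ | 1 − x | 1 |
| A_i → A_{i′}, with i′ ≠ i | 1 − δ | 1 |

The algorithm's actual gain exceeds its entry by at most 1/T per step. The offline entries are exact, except that a bonus of 1 is missing at time 1.

Consider the offline entry minus τ times the algorithm's entry. By (5), this is zero in the first and last rows. In the two middle rows it is −θ and θ respectively, where θ = 1 − τ(1−x) ∈ (0,1).

Moves of the two middle types alternate, so the sum of these differences over all steps is at least −1. Therefore

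OPT/n + 1 ≥ τ(ALG/n − 1) − 1.

This gives OPT ≥ τ·ALG − 4n. ∎

## 7. Proof of Theorem 5

Here b(X,Y) = |X∩Y| and the family is static. MP-Algo [1] maximizes g_t(X) + |X| at times t < T, and maximizes g_T(X) at time T. We sharpen the analysis in [1] with one additional comparison at time 1.

Comparing with O_t gives a_t + |S_t| ≥ p_t(O_t) + |O_t| for t < T, and a_T ≥ p_T(O_T). Since |O_t ∩ O_{t+1}| ≤ |O_t|,

$$\mathrm{ALG}+\sum_{t<T}|S_t|\ge\mathrm{OPT}. \tag{6}$$

Comparing with S_{t−1} gives

a_t + |S_t| ≥ 2|S_{t−1}| for 1 < t < T, and a_T ≥ |S_{T−1}|.

The set S_{T−1} was already feasible at time 1, so we also have

a_1 + |S_1| ≥ |S_{T−1}|.

Summing these T inequalities yields ALG + Σ_{t<T}|S_t| ≥ 2Σ_{t<T}|S_t|. Thus Σ_{t<T}|S_t| ≤ ALG, and (6) gives OPT ≤ 2·ALG. ∎

## 8. What remains open

The deterministic ratio under general evolution as T → ∞ is not determined here: Theorem 4 leaves the range [1.839, 2.084]. For the static model, Theorem 3 determines the long-horizon ratio to within 0.0002 but does not give a closed form.
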